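\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bI}{\mathbb I}
\newcommand{\bM}{\mathbb M}
\newcommand{\bB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The temperature controls regularity]{The temperature alone controls the regularity\\ of a viscous heat-conducting gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

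\begin{abstract}
We study the three-dimensional Navier--Stokes--Fourier system on the torus, with pressure $A\rho^\gamma+\rho\theta$ for any $A>0$ and $\gamma>1$, constant viscosities and a temperature-dependent heat conductivity. Nash proposed that such a flow stays smooth unless its density or its temperature becomes singular. We prove that the condition on the density can be dropped. As long as the temperature stays between two positive constants, the density remains bounded, no vacuum forms, and the solution remains smooth. The data are arbitrarily large, and nothing is assumed about the velocity. The main step is a substitute for the minimum entropy principle, which fails in the presence of heat conduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of the regularity of a compressible flow can be read off from its temperature. The density $\rho$, the velocity $u$ and the absolute temperature $\theta$ of a viscous heat-conducting gas satisfy the Navier--Stokes--Fourier system
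\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\bS,\label{mom}\\
&\partial_t(\rho e)+\dv(\rho eu)-\dv(\kappa(\theta)\nabla\theta)=\bS:Du-p\dv u,\label{en}
\end{align}
where $Du$ is the symmetric part of $\nabla u$. We work on $\TT^3=(\RR/\mathbb Z)^3$, with initial data
\begin{equation}\label{data}
(\rho_0,u_0,\theta_0)\in C^\infty(\TT^3),\qquad \rho_0>0,\quad\theta_0>0,
\end{equation}
and with the following constitutive laws.

\begin{itemize}[leftmargin=*]
\item \textbf{Pressure and internal energy.} For some $A>0$, $\gamma>1$ and $c_v>0$,
\begin{equation}\label{eos}
p=A\rho^\gamma+\rho\theta,\qquad e=\frac{A}{\gamma-1}\rho^{\gamma-1}+c_v\theta .
\end{equation}
The value of $A$ only affects constants, and the proofs are written for $A=1$.
\item \textbf{Viscosity.} For some constants $\mu,\eta>0$,
\begin{equation}\label{visc}
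\bS=2\mu\big(Du-\tfrac13\dv u\,\bI\big)+\eta\dv u\,\bI .
\end{equation}
\item \textbf{Heat conductivity.} $\kappa$ is any smooth positive function on $(0,\infty)$.
\end{itemize}

By the classical local theory \cite{Nash62,MN,Valli}, there is a unique smooth solution with $\rho,\theta>0$ on a maximal interval $[0,T^*)$. Our main result bounds its density in terms of its temperature.

\begin{theorem}[Upper bound of the density]\label{thm:main}
Let $(\rho,u,\theta)$ be a smooth solution of \eqref{mass}--\eqref{visc} on $[0,T)\times\TT^3$, with $T<\infty$. Assume that
\begin{equation}\label{hyp}
0<\underline\theta\le\theta\le\overline\theta<\infty\qquad\text{on }[0,T)\times\TT^3 .
\end{equation}
Then $\rho\le C$ on $[0,T)\times\TT^3$, where $C$ depends only on $\underline\theta$, $\overline\theta$, $T$, the initial data and the constitutive laws.
\end{theorem}

It leads to a regularity criterion in which only the temperature appears.

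\begin{theorem}[Every singularity is thermal]\label{thm:cont}
Under the assumptions of Theorem~\ref{thm:main}, the density is also bounded away from zero, and the solution extends smoothly beyond $T$. Equivalently, if $T^*<\infty$, then
\[
\limsup_{t\uparrow T^*}\big(\|\theta(t)\|_{L^\infty}+\|1/\theta(t)\|_{L^\infty}\big)=\infty .
\]
\end{theorem}

\begin{remark}
There is no restriction on the size of the data, on $\overline\theta/\underline\theta$, on $\eta/\mu$ or on the Prandtl number. Since $A$ and $\gamma-1$ may be arbitrarily small, \eqref{eos} can be as close as we wish to the perfect gas on any bounded range of densities.
\end{remark}

\begin{remark}
The proof does not cover the perfect gas $A=0$ itself, temperature-dependent viscosities, or walls. Nor does it cover a radiation energy proportional to $\theta^4$: Proposition~\ref{prop:acc} uses that the heat capacity vanishes with the density. We do not know whether the lower bound in \eqref{hyp} can be removed.
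\end{remark}

We now place these results in the literature. Nash \cite{Nash58} suggested proving that flows stay smooth as long as no gross singularity, such as an infinite temperature or density, appears. For the perfect gas with constant coefficients this was done by Sun, Wang and Zhang \cite{SWZ} and by Wen and Zhu \cite{WZ} under restrictions on the viscosities, and by Feireisl, Wen and Zhu \cite{FWZ} without them; see also \cite{JWY}. General equations of state and boundary conditions are treated in \cite{ABC,ABCF}, under bounds on $\rho$, $\theta$ and $u$. Other criteria assume a bound on $\nabla u$ \cite{FJO,FNS}. To our knowledge, every earlier criterion for this system contains a hypothesis on the density or on the velocity.

Some hypothesis should be expected, since smooth solutions can implode. This was shown for the barotropic system in \cite{MRRS}, and recently for the full system with constant coefficients in \cite{GH}.

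Our starting point is the work of Chaudhuri, Mucha, Piasecki and Yang \cite{CMPY}, who put forward the thermal equation as a source of regularity. For a model with radiation and temperature-dependent viscosities, they show by the De Giorgi method that bounds on $\rho$ and $\nabla u$, together with a positive lower bound on $\theta$, make $\theta$ bounded and H\"older continuous. Theorems~\ref{thm:main} and \ref{thm:cont} go in the opposite direction: the mechanical bounds are deduced from the thermal ones.

For the Euler system, the minimum entropy principle \cite{Tadmor} gives $\rho\le C\theta^{c_v}$. Fourier conduction destroys this principle (see \cite{GP}), because a compressed gas can give its heat away. We show that in a dense gas friction more than makes up for the loss. Conduction can lower the minimum of the entropy only where the density is not uniform. The resulting pressure differences drive a strain, and the heat released by this strain exceeds the loss by a factor of order $\rho^{\gamma-1}$. To use this, we suppose that $R=\sup\rho$ is very large and argue as follows.

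\begin{itemize}[leftmargin=*]
\item[-] Testing the thermal equation with the square of a smoothed strain, we bound a H\"older norm of $u$ by a fixed power of $R$.
\item[-] We bound the acceleration of all fluid particles, including those surrounded by near vacuum. The tool is a Korn inequality whose weight is a high power of the vector field itself. It follows that the averaged density is almost uniform on the length scale $R^{-(\gamma+1)/2}$, and that it reaches a value comparable to $R$.
\item[-] We combine an exponential moment of an averaged entropy with a Galilean invariant virial identity. This shows that the averaged density cannot come close to $R$, a contradiction.
\end{itemize}

Several ingredients are classical: the estimates of the material derivative of Hoff \cite{Hoff}, the splitting of the velocity used in \cite{SWZ}, and the equation for $\log\rho$ based on the effective viscous flux \cite{Lions,Des}. The thermal equation is also used to control the velocity in \cite{WZ,FWZ}.

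\smallskip
\textbf{Organization of the paper.} Section~\ref{sec:poly} contains the polynomial bounds. Section~\ref{sec:local} describes the flow at small scales. Theorem~\ref{thm:main} is proved in Section~\ref{sec:UB} and Theorem~\ref{thm:cont} in Section~\ref{sec:appl}. The Korn inequality is proved in Appendix~\ref{app}.

\section{Polynomial bounds for the velocity}\label{sec:poly}

From now on we assume \eqref{hyp}. Fix $T'\in[T/2,T)$ and put
\[
R=\max\Big\{2,\ \max_{[0,T']\times\TT^3}\rho\Big\}.
\]
The constants $c$, $C$ and those implicit in $\lesssim$ have the dependence stated in Theorem~\ref{thm:main}. In particular they do not depend on $T'$ or $R$. The letter $m$ denotes exponents that depend only on $\gamma$ and may change from line to line.

We write $d=\dv u$, $\dot g=\partial_tg+u\cdot\nabla g$, $(\nabla u)_{ij}=\partial_ju_i$, $\nu=\frac43\mu+\eta$ and $\Phi=\bS:Du$. Note that $\Phi\ge c|Du|^2$. For a scalar $g$ and a vector field $v$,
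\begin{equation}\label{comm}
\nabla\dot g=(\nabla g)^{\cdot}+(\nabla u)^T\nabla g,\qquad
\partial_t\dv v+\dv(u\dv v)=\dv\big(\dot v+dv-(\nabla u)v\big).
\end{equation}
A \emph{particle} is a solution of $\dot Y(t)=u(t,Y(t))$. Periodic functions are identified with their lifts to $\RR^3$.

\subsection{The weighted thermal inequality}
Equation \eqref{en} is equivalent to the case $\eps=1$ of
\begin{equation}\label{heat}
c_v\rho(\log\theta)^{\cdot}+\rho d=\dv\frac{\kappa\nabla\theta}{\theta}+\frac{\Phi}{\eps^2\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}.
\end{equation}
Other values of $\eps$ will arise by scaling. The left-hand side is $\rho(c_v\log\theta-\log\rho)^\cdot$, and $-\rho\log\rho\le1$. Integrating and using Korn's inequality, we get
\begin{equation}\label{basic}
\int_0^T\!\!\int\big(|\nabla u|^2+|\nabla\theta|^2\big)\le C .
\end{equation}

\begin{lemma}\label{lem:heat}
If \eqref{mass}, \eqref{hyp} and \eqref{heat} hold, then for every time interval $I$ and every periodic Lipschitz function $\varphi\ge0$,
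\[
\eps^{-2}\int_I\!\int\varphi|Du|^2\lesssim\sup_I\int\rho\varphi+\int_I\!\int\Big(\frac{|\nabla\varphi|^2}{\varphi}+\rho|\dot\varphi|+\eps^2\rho^2\varphi\Big).
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{heat} by $\varphi$ gives
\[
\int\varphi\Big(\frac{\Phi}{\eps^2\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}\Big)
=c_v\frac{d}{dt}\int\rho\varphi\log\theta-c_v\int\rho\dot\varphi\log\theta+\int\rho\varphi d+\int\frac{\kappa}{\theta}\nabla\theta\cdot\nabla\varphi .
\]
Apply Young's inequality to the last two terms and integrate over $I$.
\end{proof}

\subsection{Statement and proof of the polynomial bound}
Let $\mathcal K=\int_{\underline\theta}^\theta\kappa$, so that
\begin{equation}\label{kirch}
c_v\rho\dot\theta+\rho\theta d=\Delta\mathcal K+\Phi .
\end{equation}
Let $w=\nabla\Delta^{-1}(p-\int p)$ and $v=u-w/\nu$. Then \eqref{mom} reads
\begin{equation}\label{lame}
\nu\nabla\dv v-\mu\curl\curl v=\rho\dot u .
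\end{equation}

\begin{proposition}\label{prop:poly}
On $[0,T']\times\TT^3$,
\[
\|u\|_{L^\infty_tW^{1,6}_x}+\|\dot u\|_{L^2_tH^1_x}+\|\mathcal K\|_{L^2_tH^2_x}+\|u\|_{C^{1/8}_{t,x}}\lesssim R^m .
\]
\end{proposition}

\begin{proof}
In this proof $a\preceq b$ means $a\lesssim R^mb$, and $\iint$ is taken over $[0,T']\times\TT^3$. Thus $\|\nabla w\|_{L^6}\preceq1$ at all times. Set
\[
X_1=\iint|\nabla u|^4,\qquad X_2=\iint\rho\dot\theta^2,\qquad X_3=\sup_t\int\rho|\dot u|^2+\iint|\nabla\dot u|^2,
\]
and $X=1+X_1+X_2+X_3$. We have $\int\rho|\dot u|^2=-\int(\bS-p\bI):\nabla\dot u$ and $(\nabla u)^\cdot=\nabla\dot u-(\nabla u)^2$. Hence \eqref{basic} and the Cauchy--Schwarz inequality give
\begin{equation}\label{p1}
\sup_t\int|\nabla u|^2+\iint\big(\rho|\dot u|^2+|\nabla u||\nabla\dot u|+|\nabla u|^3\big)\preceq X^{1/2}.
\end{equation}

\emph{Estimate of $X_2$.} By \eqref{kirch} and $\|\nabla\mathcal K\|_{L^4}^2\lesssim\|\mathcal K\|_{L^\infty}\|\Delta\mathcal K\|_{L^2}$, we have $\iint|\nabla\theta|^4\preceq X$. Multiply \eqref{kirch} by $\dot{\mathcal K}$ and use
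\[
-\int\dot{\mathcal K}\Delta\mathcal K=\frac12\frac d{dt}\int|\nabla\mathcal K|^2+O\Big(\int|\nabla u||\nabla\theta|^2\Big),\qquad
\int\Phi\dot{\mathcal K}=\frac d{dt}\int\Phi\mathcal K-\int\mathcal K(\dot\Phi+\Phi d).
\]
With \eqref{basic} and \eqref{p1}, this gives $X_2\preceq X^{1/2}$.

\emph{Estimate of $X_3$.} Applying \eqref{comm} to the rows of $\bS-p\bI$, we find
\[
\rho\ddot u=\dv\big(\bS(\nabla\dot u)-\dot p\,\bI+O(|\nabla u|^2+p|\nabla u|)\big),\qquad \dot p=\rho\dot\theta-(\gamma\rho^\gamma+\rho\theta)d .
\]
Multiplication by $\dot u$ gives $X_3\preceq1+X_1+X_2$.

\emph{Estimate of $X_1$.} Since $\dv w=p-\int p$ and $\curl w=0$, computing the divergence and the curl of $\dot w$ by \eqref{comm} yields
\[
\|\nabla\dot w\|_{L^2}+\|(\nabla w)^\cdot\|_{L^2}\lesssim\|\dot p\|_{L^2}+\|pd\|_{L^2}+\|\nabla w\|_{L^4}\|\nabla u\|_{L^4}.
\]
Therefore $\iint|(Dv)^\cdot|^2\preceq X$. Also $\iint|Dv|^2\preceq1$, and $\iint|\nabla^2v|^2\preceq X^{1/2}$ by \eqref{lame} and \eqref{p1}. Lemma~\ref{lem:heat} with $\varphi=|Dv|^2$ now gives $\iint|Dv|^2|Du|^2\preceq X^{1/2}$. By Korn's inequality in $L^4$,
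\[
X_1\lesssim\iint|Du|^2\big(|Dv|^2+|\nabla w|^2\big)\preceq X^{1/2}.
\]

Altogether $X\preceq X^{1/2}$, so $X\preceq1$. The first three norms are then bounded by \eqref{lame}, \eqref{kirch} and Poincar\'e's inequality. Here the means of $u$ and $\dot u$ are controlled because $\int\rho>0$ and $\int\rho u$ are conserved and $\int\rho\dot u=0$. In particular $\|\partial_tu\|_{L^2_{t,x}}\preceq1$. The H\"older bound follows from $W^{1,6}\subset C^{1/2}$ and from $\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^{1/4}\|g\|_{W^{1,6}}^{3/4}$ with $g=u(t)-u(t')$.
\end{proof}

\section{Local uniformity of the velocity and of the density}\label{sec:local}

In this section and the next, $R$ is assumed to be larger than a suitable constant. Put
\[
\eps_*=R^{-(\gamma-1)/2},\qquad K=\eps_*^{-1/5},\qquad \tau_*=R^{-\gamma}.
\]
Since $\gamma>1$, $K$ is a positive power of $R$. By Proposition~\ref{prop:poly} we can fix $\tau_0=R^{-m}\le\tau_*$ such that the velocity of each particle oscillates by at most $C$ on time intervals of length $2\tau_0$.

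Given $\tau\in[\tau_0,\tau_*]$, let $\ell=(\tau/R)^{1/2}$ and $\eps=(R\tau)^{1/2}\le\eps_*$. The \emph{solution at scale $\tau$} is
\[
\big(R^{-1}\rho,\ \eps u,\ \theta\big)(\tau t,\ell x),
\]
and we denote it again by $(\rho,u,\theta)$. It lives on a torus of side $1/\ell\in[1,R^m]$, for times in $[0,T'/\tau]$. All time intervals below lie in this range. It satisfies \eqref{mass}, \eqref{mom} and \eqref{heat}, with
\begin{equation}\label{scaled}
0<\rho\le1,\qquad p=(\eps/\eps_*)^2\rho^\gamma+\eps^2\rho\theta\lesssim(\eps/\eps_*)^2\rho,\qquad \eps\le K^{-5}.
\end{equation}

\subsection{Velocity differences along particles}
For a particle $Y$ define
\[
g_r(t)=\Big(\fint_{B_r(Y(t))}|\nabla u|^2\Big)^{1/2},\qquad o_r(t)=\fint_{B_r(Y(t))}|u-\dot Y(t)| .
\]

\begin{lemma}\label{lem:morrey}
Consider the solution at scale $\tau\in[\tau_0,\tau_*]$. Let $|I|=2$ and write $\|\cdot\|$ for the norm of $L^2(I)$. Then
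\begin{equation}\label{mor1}
\|g_r\|+r^{-1}\|o_r\|\lesssim\eps K\quad(r\ge1),\qquad \sum_{j\ge0}\|o_{2^{-j}}\|\lesssim\eps K .
\end{equation}
Moreover, for any two particles $Y,Y_1$ and any $t\in I$,
\begin{equation}\label{mor2}
\|\dot Y-\dot Y_1\|\lesssim\eps K\big(1+|Y(t)-Y_1(t)|\big).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:poly}, there is $r_0=R^{-m}$ such that $o_r\lesssim\eps r^{1/16}$ for $r\le r_0$. Choose $s\in[\frac52,3)$, depending only on $\gamma$, such that $\ell^{s-3}\le K$. On the torus put
\[
\varphi_r=\big(r+\operatorname{dist}(x,Y(t))\big)^{-s},\qquad H^2=\max_{r_0\le r\le1}r^{s-1}\int_I\!\int\varphi_r|\nabla u|^2 .
\]
Then $\|rg_r\|\lesssim H$ for $r_0\le r\le1$, and $\|g_r\|\lesssim H$ for $r\ge1$. Poincar\'e's inequality gives
\begin{equation}\label{chain}
o_{2^jr}\lesssim o_r+\sum_{i=0}^j2^ir\fint_{B_{2^ir}(Y)}|\nabla u| .
\end{equation}
In particular $\|o_r\|\lesssim\eps+H\log R$ for $r\le1$.

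Let $r_0\le r\le1$. We have $\int\varphi_r\lesssim K$ and $\int|\nabla\varphi_r|^2/\varphi_r\lesssim r^{1-s}$. Since $\dot\varphi_r=(u-\dot Y)\cdot\nabla\varphi_r$ and $s>2$, summing \eqref{chain} over dyadic shells gives
\[
\int|\dot\varphi_r|\lesssim r^{2-s}o_r+\int\varphi_r|\nabla u| .
\]
Since $s<3$, the $\varphi_r$ are Muckenhoupt $A_2$ weights, uniformly in $r$ and $\ell$. The identity $\Delta u=2\dv Du-\nabla\tr Du$ expresses $\nabla u$ through Calder\'on--Zygmund operators applied to $Du$. Such operators are bounded on $L^2$ with any $A_2$ weight \cite{CF}, so $\int\varphi_r|\nabla u|^2\lesssim\int\varphi_r|Du|^2$. Lemma~\ref{lem:heat}, multiplied by $r^{s-1}$, therefore yields
\[
\eps^{-2}H^2\lesssim K+K^{1/2}H+H\log R .
\]
Thus $H\lesssim\eps K^{1/2}$. This proves \eqref{mor1}, by \eqref{chain} and $(\log R)^2\lesssim K^{1/2}$.

For \eqref{mor2} let $r=1+\max_I|Y-Y_1|$. Averaging over $B_r(Y_1)\subset B_{2r}(Y)$ gives $\|\dot Y-\dot Y_1\|\lesssim\eps Kr$. As $\eps K$ is small, this also shows that $r\lesssim1+|Y(t)-Y_1(t)|$ for each $t\in I$.
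\end{proof}

\subsection{The acceleration of particles}
Lemma~\ref{lem:morrey} compares neighbouring particles, but says nothing about their common acceleration. Where the gas is very thin, this acceleration is dictated by distant masses. The next inequality, proved in Appendix~\ref{app}, transmits the required information across such regions.

\begin{lemma}\label{lem:korn}
Let $N\ge4$ be even and let $f$ be a smooth vector field on a three-dimensional torus. Suppose that $|Df+B|\le h$, where the symmetric matrix field $B$ satisfies $0\le B\le\frac12(\tr B)\bI$. Then
\[
\int|f|^N|\nabla f|^2\le C(N)\int|f|^Nh^2 .
\]
\end{lemma}

\begin{proposition}\label{prop:acc}
In the original variables, let $M$ be the supremum of $|\dot Y(t)-\dot Y(t')|$ over all particles and all $t,t'\in[0,T']$ with $|t-t'|\le2\tau_*$. Then $M\lesssim K^{-1/3}\eps_*^{-1}$.
\end{proposition}

\begin{proof}
Consider the solution at a scale $\tau\in[\tau_0,\tau_*]$ on an interval of length $2$, which we translate to $I=[-1,1]$. Again $\|\cdot\|$ is the norm of $L^2(I)$. Set
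\[
U=\eps(M+\eps_*^{-1}),\qquad\text{so that}\qquad U\ge\eps/\eps_*=\eps K^5 .
\]

\textbf{Step 1: The averaged flow.} Let $k$ be the probability density on $\RR^3$ proportional to $\exp(-\sqrt{1+|x|^2/K^2})$, so that $|\nabla k|\le k/K$. Write $\bar g=k*g$. Let $X(t,y)$ be the flow of $\bar u$ with $X(0,y)=y$, and let $F=\nabla_yX$ and $J=\det F$. Let $Y_y$ be the particle with $Y_y(0)=y$.

As long as $|X-Y_y|\le K$, we have $k(X-\cdot)\lesssim k(Y_y-\cdot)$, so \eqref{mor1} applies to $\dot X-\dot Y_y$ and to $\nabla\bar u(X)$. Since $\eps K^2$ is small, this situation persists on all of $I$, and
\begin{equation}\label{flow}
\|\dot X-\dot Y_y\|\lesssim\eps K^2,\qquad \|\nabla\bar u(X)\|+\|\dot J\|+\sup_I|F-\bI|\lesssim\eps K .
\end{equation}
By \eqref{mor2}, $\|\dot Y_z-\dot X\|\lesssim\eps K(K+|y-z|)$ for all $z$. It follows that $k(X-Y_z)\lesssim k(y-z)e^{C\eps|y-z|}$ on $I$. Put
\[
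n(y)=\bar\rho(0,y),\qquad\hat n=n+e^{-K/2}.
\]
We change variables by $x=Y_z(t)$, under which $\rho(t,x)\,dx=\rho(0,z)\,dz$, and treat $|y-z|\le K^2$ and $|y-z|>K^2$ separately. This gives
\begin{equation}\label{massw}
\sup_I\bar\rho(X)\lesssim\hat n,\qquad \int_I\!\int k(X-x)\rho|u-\dot X|^2\,dx\,dt\lesssim(\eps K^3)^2\hat n .
\end{equation}
Since $\frac d{dt}\bar\rho(X)=\int\rho\,(\dot X-u)\cdot\nabla k(X-x)\,dx$, we also get $|\bar\rho(X)-n|\lesssim\eps K^2\hat n$ on $I$.

We shall estimate the periodic vector field $f$ in terms of the function $h$, where
\[
f(y)=X(1,y)+X(-1,y)-2y,\qquad h(y)^2=\int_I\overline{|Du|^2}\,(t,X(t,y))\,dt .
\]
By \eqref{flow}, $|\nabla f|\lesssim\eps K\le U/K$. Let $N\ge4$ be even. Until the end of Step 4, constants may depend on $N$, but $m$ does not.

\textbf{Step 2: The gradient of $f$.} From $\frac d{dt}(F^TF)=2F^TD\bar u(X)F$ and the polar decomposition, $F(\pm1)=Q_\pm+O(h)$ for some rotations $Q_\pm$. If $Q$ is the rotation by an angle $\alpha$ about a unit vector $\xi$, then
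\[
\bI-\tfrac12(Q+Q^T)=(1-\cos\alpha)(\bI-\xi\otimes\xi).
\]
This matrix satisfies the condition on $B$ in Lemma~\ref{lem:korn}, and the condition is preserved under sums. Since $\nabla f=F(1)+F(-1)-2\bI$, we obtain
\begin{equation}\label{a1}
\int|f|^N|\nabla f|^2\lesssim\int|f|^Nh^2 .
\end{equation}
Next we apply Lemma~\ref{lem:heat} to
\[
\varphi(t,x)=\big(k*(|f|^N\circ X^{-1})\big)(x)=\int_{\RR^3}k(X(t,y)-x)|f(y)|^NJ(t,y)\,dy .
\]
The first formula and the Cauchy--Schwarz inequality give $\int|\nabla\varphi|^2/\varphi\lesssim\int|f|^{N-2}|\nabla f|^2$. The second formula, with \eqref{flow} and \eqref{massw}, bounds $\sup_I\int\rho\varphi$ and $\int_I\int\rho|\dot\varphi|$ by $C\int\hat n|f|^N$. Hence
\begin{equation}\label{a2}
\int|f|^Nh^2\lesssim\int_I\!\int\varphi|Du|^2\lesssim\eps^2\int\big(|f|^{N-2}|\nabla f|^2+\hat n|f|^N\big).
\end{equation}

\textbf{Step 3: The momentum equation.} Fix $y$ and let $V=\dot Y_y(0)$. By the definition of $M$ and by \eqref{flow}, $\|\dot X-V\|\lesssim U$. Consider
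\[
P(t)=J\int k(X-x)\rho\,(u-V)\,dx .
\]
By Step 1, $\|P-n(\dot X-V)\|\lesssim\hat n(\eps K^2U+\eps K^3)\lesssim\hat nU/K$. By \eqref{mass} and \eqref{mom},
\[
\big|\dot P-J(\dv\bar\bS)(X)\big|\lesssim\int k(X-x)\Big(\big(|\dot J|+K^{-1}|u-\dot X|\big)\rho|u-V|+K^{-1}p\Big)dx .
\]
By \eqref{scaled}, \eqref{flow} and \eqref{massw}, the right-hand side has $L^1(I)$ norm at most $C\hat nU/K$. Now
\[
\int_I\operatorname{sgn}(t)P\,dt=\int_I(1-|t|)\dot P\,dt,\qquad\int_I\operatorname{sgn}(t)(\dot X-V)\,dt=f,
\]
and $J(\dv\bar\bS)(X)=\dv_y(\bar\bS(X)JF^{-T})$ by Piola's identity. Therefore
\[
nf=\dv_y\Sigma+O(\hat nU/K),\qquad \Sigma=\int_I(1-|t|)\,\bar\bS(X)JF^{-T}dt,\qquad|\Sigma|\lesssim h .
\]
Multiplying by $|f|^Nf$, we get
\begin{equation}\label{a3}
\int n|f|^{N+2}\lesssim\int|f|^Nh|\nabla f|+\frac UK\int\hat n|f|^{N+1}.
\end{equation}

\textbf{Step 4: The maximum of $f$.} Let $E=\int(|f|^N|\nabla f|^2+n|f|^{N+2})$. By \eqref{a1}--\eqref{a3},
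\[
E\lesssim\int\Big(\eps^2|f|^{N-2}|\nabla f|^2+\eps^2\hat n|f|^N+\frac UK\hat n|f|^{N+1}\Big).
\]
We have $n\le1$ and $\int n\gtrsim R^{-m}$. Poincar\'e's inequality for $|f|^{N/2+1}$ thus gives $\int|f|^{N+2}\lesssim R^mE$. In particular $\int\hat n|f|^{N+2}\le2E$. Since $\eps\le U/K$, the part of the last integral where $|f|\ge C_1U/K$ is absorbed by the left-hand side if $C_1$ is large. Elsewhere the integrand is at most $C(U/K)^{N+2}$. So
\[
\int|f|^{N+2}\lesssim R^m(U/K)^{N+2}.
\]
As $|\nabla f|\lesssim U/K$, averaging over unit balls yields $\max|f|\lesssim R^{m/N}U/K$. We fix $N=N(\gamma)$ such that $R^{m/N}\le K^{1/2}$.

\textbf{Step 5: Conclusion.} By \eqref{flow}, the bound $CK^{-1/2}U$ also holds for the second difference of $Y_y$. Since $\ell\eps=\tau$, in the original variables this says that
\[
|Y(t+\tau)+Y(t-\tau)-2Y(t)|\lesssim\tau K^{-1/2}(M+\eps_*^{-1}),\qquad\tau_0\le\tau\le\tau_* .
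\]
Thus the means of $\dot Y$ over an interval of length $2\tau$ and over either of its halves differ by at most $CK^{-1/2}(M+\eps_*^{-1})$. Starting from an interval of length $2\tau_*$, we reach length less than $2\tau_0$ after $O(\log R)$ bisections. By the choice of $\tau_0$,
\[
M\lesssim1+K^{-1/2}(\log R)(M+\eps_*^{-1}).
\]
Since $M$ is finite and $R$ is large, the proposition follows.
\end{proof}

\subsection{The averaged density}
From here to the end of Section~\ref{sec:UB} we work at scale $\tau_*$. Thus $\eps=\eps_*$ and $p=\rho^\gamma+\eps^2\rho\theta$, and time runs over $[0,T_1]$ with $T_1=T'/\tau_*$. Let $\Gamma(x)=e^{-|x|}/(4\pi|x|)$, and define
\[
\sigma=(1-\Delta)^{-1}\rho=\Gamma*\rho\in(0,1],\qquad\delta=K^{-1/3},\qquad\delta_1=\delta^{1/(7\gamma+7)} .
\]

\begin{proposition}\label{prop:sigma}
We have $|\nabla\sigma|\le\delta_1$ everywhere. Moreover, if $t_0\ge2$ and $\max_x\rho(t_0,x)=1$, then $\max_x\sigma(t,x)\ge c$ for all $t\in[t_0-2,t_0]$.
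\end{proposition}

\begin{proof}
Fix a point $(t_0,x_0)$, an interval $I\ni t_0$ of length $2$, and the particle $Y$ through $(t_0,x_0)$. After a Galilean transformation, $x_0=0$ and $\dot Y(t_0)=0$. By Proposition~\ref{prop:acc}, the velocity of every particle oscillates by at most $C\delta$ on $I$. Together with Lemma~\ref{lem:morrey}, this gives
\begin{equation}\label{small}
|Y|\lesssim\delta\quad\text{and}\quad|u(t,x)|\lesssim\delta(1+|x|)\quad\text{on }I,\qquad\int_I\fint_{B_r}|\nabla u|^2\lesssim\delta^2\quad(r\ge1).
\end{equation}
In particular, $G=\dv\Gamma*(\rho u)=-\partial_t\sigma$ satisfies $|G|\lesssim\delta$ on $I\times B_1$.

\textbf{Step 1: The gradient bound.} Let $r=2\log(1/\delta)$, and let $\chi\in C_c^\infty(B_r)$ be a standard cut-off function equal to $1$ on $B_{r/2}$. Put $\varrho(t)=\int\chi\rho/\int\chi$. Let $\mathcal B$ be the Bogovskii operator of $B_r$ (see \cite{FN}). It is a right inverse of $\dv$, bounded from the functions of mean zero in $L^2$ to $H^1_0$, and $\|\mathcal B\dv g\|_{L^2}\lesssim\|g\|_{L^2}$ for compactly supported $g$. Let $\xi=\mathcal B[\chi(\rho-\varrho)]$. Since
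\[
\partial_t[\chi(\rho-\varrho)]=-\dv(\chi\rho u)+(\rho u\cdot\nabla\chi-\chi\varrho'),
\]
we have $\|\xi\|_{H^1}\lesssim r^C$ and $\|\partial_t\xi\|_{L^2}\lesssim\delta r^C$. Testing \eqref{mom} with $\xi$, and using \eqref{small} and $\eps\le\delta$, we get
\[
\int_I\!\int\chi|\rho-\varrho|^{\gamma+1}\le\int_I\!\int\chi(\rho^\gamma-\varrho^\gamma)(\rho-\varrho)=\int_I\!\int\rho^\gamma\dv\xi\lesssim\delta r^C\lesssim\delta^{1/2}.
\]
Now $\Gamma\in L^{(\gamma+1)/\gamma}$, and the integral of $\Gamma$ outside $B_{r/2-1}$ is $O(\delta^{1/2})$. So at some time $t_1\in I$ we have $|\sigma-\varrho(t_1)|\lesssim\delta^{1/(2\gamma+2)}$ on $B_1$. Since $|\partial_t\sigma|\lesssim\delta$, the same holds at time $t_0$. Interpolation with $\|\sigma\|_{C^{1,1/2}}\lesssim\|\rho\|_{L^\infty}\le1$ gives $|\nabla\sigma(t_0,0)|\lesssim\delta^{1/(6\gamma+6)}$. For large $R$ this is at most $\delta_1$.

\textbf{Step 2: The lower bound.} Now let $\rho(t_0,0)=1$ and $I=[t_0-2,t_0]$. Apply $(1-\Delta)^{-1}\dv$ to \eqref{mom}. Since $(\log\rho)^\cdot=-d$, we obtain
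\[
\nu(\log\rho)^\cdot+p=\Gamma*p-\nu\dv(\Gamma*u)+\dot G+\int\nabla^2\Gamma(x-y):(\rho u)(y)\otimes\big(u(y)-u(x)\big)\,dy .
\]
We evaluate this at $x=Y(t)$. We have $|\nabla^2\Gamma(z)|\lesssim|z|^{-3}e^{-|z|/2}$. By \eqref{small} and the last bound in \eqref{mor1}, the integral is $O(\delta)$ in $L^1(I)$. Moreover $|\dv(\Gamma*u)|\lesssim\delta$ and $\Gamma*p\lesssim\sigma\le\sigma(t_0,0)+C\delta$ along $Y$. Hence, for all $t\in I$,
\[
-\nu\log\rho(t,Y(t))+\int_t^{t_0}\rho^\gamma(t',Y(t'))\,dt'\lesssim\sigma(t_0,0)+\delta .
\]
Both terms on the left are nonnegative. Either the first one is at least $\nu\log2$ for some $t$, or the second one is at least $2^{-\gamma}$ for $t=t_0-1$. Thus $\sigma(t_0,0)\ge c$, and $|\partial_t\sigma|\lesssim\delta$ extends this bound to $I$.
\end{proof}

\section{Upper bound of the density}\label{sec:UB}

Let $q\ge4$ be an exponent, to be chosen at the end in terms of $\gamma$. In this section the constants and the required size of $R$ may depend on $q$, but $m$ does not. Put
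\[
\sigma_0=\delta_1^{1/(2\gamma+9)},\qquad W=\sigma^q+\sigma_0^q .
\]
Thus $\sigma_0=R^{-b}$ with $b=b(\gamma)\in(0,1)$, and $\eps\le\delta_1=\sigma_0^{2\gamma+9}$. For $0\le j\le q$ and $i\ge0$,
\begin{equation}\label{weight}
\sigma^{q-j}\le\sigma_0^{-j}W,\qquad\sigma^{q+i}\ge\sigma_0^i(W-2\sigma_0^q),\qquad|\nabla W|\le q\delta_1\sigma_0^{-1}W\le\tfrac12W .
\end{equation}
We use the following functions of time:
\begin{gather*}
\mathcal D=\int W|Du|^2,\qquad\mathcal U=\int W|\nabla u|^2,\qquad\mathcal T=\int W|\nabla\theta|^2,\\
\mathcal V=\int W\big(|\rho-\sigma|^2+|\nabla\sigma|^2\big),\qquad\mathcal N=\sigma_0^q\int\big(1+|\nabla u|^2+|\nabla\theta|^2\big).
\end{gather*}
The last one collects the contribution of low densities. By \eqref{basic},
\begin{equation}\label{crude}
\int_0^{T_1}\mathcal N\lesssim R^m\sigma_0^q,\qquad\int_0^{T_1}\mathcal D\lesssim R^m .
\end{equation}

We need two facts about the resolvent. If $(1-\Delta)g=g_0+\dv g_1$, then testing with $W^{\pm1}g$ and using \eqref{weight} gives
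\begin{equation}\label{res}
\int W^{\pm1}\big(g^2+|\nabla g|^2\big)\lesssim\int W^{\pm1}\big(g_0^2+|g_1|^2\big).
\end{equation}
If $(1-\Delta)g=g_0$, then \eqref{comm} with $v=\nabla g$ gives
\begin{equation}\label{resdot}
(1-\Delta)\dot g=\dot g_0+(g_0-g)d+\dv(\bB\nabla g),\qquad\bB=d\,\bI-2Du .
\end{equation}
For $g=\sigma$ these yield
\begin{equation}\label{sigmadot}
\dot\sigma+\sigma d=\dv(\nabla\dot\sigma+\bB\nabla\sigma),\qquad\int W\big(\dot\sigma^2+|\nabla\dot\sigma|^2\big)\lesssim\mathcal D .
\end{equation}

\subsection{The entropy estimate}
Let $Z=(\sigma\theta^{-c_v})^q$, which is comparable to $\sigma^q$, and let $\mathcal E=\int\rho Z$. Up to replacing $\rho$ by $\sigma$, this is an exponential moment of the negative entropy.

\begin{lemma}\label{lem:ent}
We have $\ \mathcal E'+c(\eps^{-2}\mathcal D+\mathcal T)\le C\sigma_0^{-2}\mathcal V+C\eps^{-2}\mathcal N$.
\end{lemma}

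\begin{proof}
By \eqref{mass} and \eqref{heat},
\[
\frac1q\mathcal E'+\int Z\Big(\frac{\Phi}{\eps^2\theta}+(1+qc_v)\frac{\kappa|\nabla\theta|^2}{\theta^2}\Big)
=q\int\frac{Z\kappa}{\sigma\theta}\nabla\sigma\cdot\nabla\theta+\int\frac{\rho Z}{\sigma}(\dot\sigma+\sigma d).
\]
The integral on the left is at least $c(\eps^{-2}\mathcal D+\mathcal T)-C\eps^{-2}\mathcal N$. The first term on the right is at most $C\sigma_0^{-1}(\mathcal V\mathcal T)^{1/2}$. By \eqref{sigmadot}, the second one equals
\[
\int\frac{(\rho-\sigma)Z}{\sigma}(\dot\sigma+\sigma d)-\int\nabla Z\cdot(\nabla\dot\sigma+\bB\nabla\sigma),
\]
which is at most $C\sigma_0^{-1}(\mathcal V+\mathcal T)^{1/2}\mathcal D^{1/2}$. Young's inequality concludes the proof, because $\eps/\sigma_0$ is small.
\end{proof}

\subsection{The virial estimate}
It remains to control $\mathcal V$ by the strain. We test the momentum equation with a field whose product with $\rho$ is the divergence of a symmetric tensor, as for a Korteweg stress. Then only the gradient of $u$ appears, and its antisymmetric part comes with a good sign.

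\begin{lemma}\label{lem:vir}
There is a smooth function $\mathcal J(t)$ with $|\mathcal J|\lesssim\int W|Du|$ such that
\[
c\,\sigma_0^\gamma\mathcal V\le\mathcal J'+C\sigma_0^{-6-\gamma}\mathcal D+C\eps^2\mathcal T+C\mathcal N .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The identity.} Define
\[
Q=\tfrac12q(q-1)\sigma^{q-2}|\nabla\sigma|^2,\qquad\zeta=\Gamma*Q,\qquad\Psi=\sigma^q+\zeta,
\]
and $\bM=\frac q{q+1}\sigma^{q+1}\bI+\bM_1+\bM_2$, where
\begin{align*}
\bM_1&=q\sigma^{q-1}\big(\tfrac12|\nabla\sigma|^2\bI-\nabla\sigma\otimes\nabla\sigma\big),\\
\bM_2&=(\sigma\zeta+\nabla\sigma\cdot\nabla\zeta)\bI-\nabla\sigma\otimes\nabla\zeta-\nabla\zeta\otimes\nabla\sigma .
\end{align*}
Then $\dv\bM_1=-\Delta\sigma\,\nabla\sigma^q-Q\nabla\sigma$ and $\dv\bM_2=\rho\nabla\zeta+Q\nabla\sigma$. Hence
\[
\dv\bM=\rho\nabla\Psi,\qquad\text{and also}\qquad\Delta\Psi=q\sigma^{q-1}(\sigma-\rho)+Q+\zeta .
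\]
Let $\mathcal J=\int\bM:Du$. Testing \eqref{mom} with $\nabla\Psi$ gives $-\int\bM:\nabla\dot u=\int(p-\nu d)\Delta\Psi$. Since $\nabla\dot u=(\nabla u)^\cdot+(\nabla u)^2$, this becomes
\begin{equation}\label{vir}
\mathcal J'=-\int p\Delta\Psi-\int\bM:(\nabla u)^2+\nu\int d\,\Delta\Psi+\int(\dot\bM+d\,\bM):Du .
\end{equation}

\textbf{Step 2: Size of the coefficients.} We have $Q\lesssim\delta_1\sigma_0^{-2}W|\nabla\sigma|$ and $W(y)\le e^{|x-y|/2}W(x)$. The decay of $\Gamma$ and \eqref{res} give
\begin{equation}\label{zeta}
Q+|\zeta|+|\nabla\zeta|+|\bM_1|+|\bM_2|\lesssim\delta_1^2\sigma_0^{-2}W,\qquad
\int\frac{Q^2+\zeta^2+|\nabla\zeta|^2}{W}\lesssim\delta_1^2\sigma_0^{-4}\mathcal V .
\end{equation}
In particular $|\bM|\lesssim W$ and $\int(|\nabla\Psi|^2+|\Delta\Psi|^2)/W\lesssim\sigma_0^{-2}\mathcal V$.

Let $\omega=|\dot\sigma|+|\nabla\dot\sigma|+|\nabla u|$, so that $\int W\omega^2\lesssim\mathcal U$ by \eqref{sigmadot}. By \eqref{comm} and \eqref{weight},
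\[
|\dot Q|\lesssim\sigma_0^{-3}W\omega,\qquad|\dot\bM|\lesssim\sigma_0^{-3}W\omega+|\dot\zeta|+|\nabla\dot\zeta| .
\]
We estimate $\dot\zeta$ by \eqref{resdot}, and by \eqref{res} with the weight $W^{-1}$. This gives $\int|\dot\bM|^2/W\lesssim\sigma_0^{-6}\mathcal U$. So the last two terms of \eqref{vir} are bounded in absolute value by $C\sigma_0^{-3}(\mathcal U+\mathcal V)^{1/2}\mathcal D^{1/2}$.

\textbf{Step 3: The coercive terms.} Since $-\tr\big((\nabla u)^2\big)=|\nabla u|^2-2|Du|^2$, we get from \eqref{weight} and \eqref{zeta}
\[
-\int\bM:(\nabla u)^2\ge c\,\sigma_0\,\mathcal U-C\mathcal D-C\mathcal N .
\]
For the elastic pressure we write $\rho^\gamma=\sigma^\gamma+(\rho^\gamma-\sigma^\gamma)$ and integrate by parts in the first term:
\begin{align*}
-\int\rho^\gamma\Delta\Psi={}&q\int\sigma^{q-1}\Big(\gamma\sigma^{\gamma-1}|\nabla\sigma|^2+(\rho^\gamma-\sigma^\gamma)(\rho-\sigma)\Big)\\
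&+\int\nabla\sigma^\gamma\cdot\nabla\zeta-\int(\rho^\gamma-\sigma^\gamma)(Q+\zeta).
\end{align*}
We have $\sigma^{\gamma-1}|\rho-\sigma|\le|\rho^\gamma-\sigma^\gamma|\le\gamma|\rho-\sigma|$. So the first line is at least $c\sigma_0^\gamma\mathcal V-C\mathcal N$, and the second is $O(\delta_1\sigma_0^{-2}\mathcal V)$. For the thermal pressure,
\[
\eps^2\Big|\int\rho\theta\Delta\Psi\Big|=\eps^2\Big|\int(\rho-\sigma)\theta\Delta\Psi-\int\nabla(\sigma\theta)\cdot\nabla\Psi\Big|\lesssim\eps^2\big(\sigma_0^{-2}\mathcal V+\mathcal T\big).
\]
Both $\delta_1\sigma_0^{-2}$ and $\eps^2\sigma_0^{-2}$ are much smaller than $\sigma_0^\gamma$. Inserting these estimates in \eqref{vir}, we find
\[
c\,\sigma_0^\gamma(\mathcal U+\mathcal V)\le\mathcal J'+C\sigma_0^{-3}(\mathcal U+\mathcal V)^{1/2}\mathcal D^{1/2}+C\big(\mathcal D+\eps^2\mathcal T+\mathcal N\big).
\]
The lemma follows from Young's inequality.
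\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $R$ is so large that all the preceding estimates hold. Multiply the inequality of Lemma~\ref{lem:vir} by $\Lambda=C_2\sigma_0^{-2-\gamma}$, with $C_2$ large, and add it to that of Lemma~\ref{lem:ent}. The terms $\Lambda\sigma_0^{-6-\gamma}\mathcal D$ and $\Lambda\eps^2\mathcal T$ are absorbed, because $\eps\le\sigma_0^{2\gamma+9}$. We obtain
\begin{equation}\label{lyap}
(\mathcal E-\Lambda\mathcal J)'+c\,\eps^{-2}\mathcal D\le C\eps^{-2}\mathcal N .
\end{equation}
At $t=0$ we have $\sigma\le C/R\le\sigma_0$, so $\mathcal E(0)+\Lambda|\mathcal J(0)|\lesssim R^m\sigma_0^q$. At all times,
\begin{equation}\label{Elow}
\mathcal E\gtrsim\int(\sigma-\Delta\sigma)\sigma^q\ge\int\sigma^{q+1}.
\end{equation}
By \eqref{weight}, it follows that $\int W\lesssim\sigma_0^{-1}\mathcal E+R^m\sigma_0^q$. Therefore
\[
\Lambda|\mathcal J|\le C\Lambda\Big(\mathcal D\int W\Big)^{1/2}\le\tfrac12\mathcal E+\eps^{-1}\mathcal D+CR^m\sigma_0^q .
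\]
Let $\mathcal I(t)=\int_0^t\mathcal D$. We integrate \eqref{lyap} and use \eqref{crude}. For a suitable $\beta=CR^m\sigma_0^q$, this gives
\begin{equation}\label{ode}
\tfrac12\mathcal E+c\,\eps^{-2}\mathcal I\le\eps^{-1}\mathcal I'+\beta\qquad\text{on }[0,T_1].
\end{equation}
In particular $\mathcal I'\ge c\eps^{-1}(\mathcal I-\beta)$. Hence, by \eqref{crude},
\[
\mathcal I(T_1-1)\le\beta+e^{-c/\eps}\mathcal I(T_1)\le2\beta .
\]
Integrating \eqref{ode} and using \eqref{Elow}, we arrive at
\begin{equation}\label{final}
\int_0^{T_1-1}\!\!\int\sigma^{q+1}\le C(q)\,R^{m-bq},
\end{equation}
where $m$ and $b$ depend only on $\gamma$. We now choose $q$ with $bq\ge m+1$.

Let $t_0\le T_1$ be a time at which $\max_x\rho=1$. In the original variables, the density stays below $2\max\rho_0$ on an initial time interval determined by the data. So $t_0\ge2$ when $R$ is large. By Proposition~\ref{prop:sigma}, for each $t\in[t_0-2,t_0-1]$ we have $\sigma(t,\cdot)\ge c$ on a unit ball. The left-hand side of \eqref{final} is thus at least $c$, while the right-hand side is at most $C/R$. Hence $R\le C$. Since $C$ does not depend on $T'$, the theorem is proved.\qed

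\section{An application: continuation of smooth solutions}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
By Theorem~\ref{thm:main}, the bounds of Proposition~\ref{prop:poly} hold uniformly on $[0,T)$. The rest of the argument is classical; compare \cite{SWZ,WZ}. Put
\[
g(t)=e+\|\dot u(t)\|_{L^6}+\|\nabla\theta(t)\|_{L^6}\in L^2(0,T).
\]

\textbf{Step 1: The density.} By \eqref{lame}, $\|\nabla v\|_{W^{1,6}}\lesssim g$. Since $p$ is bounded,
\[
\|d\|_{L^\infty}+\|\curl u\|_{L^\infty}\lesssim g,\qquad\|\nabla^2u\|_{L^6}\lesssim g+\|\nabla\rho\|_{L^6}.
\]
The first bound and $(\log\rho)^\cdot=-d$ give $\rho\ge c$. Let $y=e+\|\nabla\rho\|_{L^6}$. The logarithmic inequality of Beale--Kato--Majda type \cite{BKM,KT} reads
\[
\|\nabla u\|_{L^\infty}\lesssim\big(1+\|d\|_{L^\infty}+\|\curl u\|_{L^\infty}\big)\log\big(e+\|\nabla^2u\|_{L^6}\big).
\]
Differentiating \eqref{mass} gives $y'\lesssim(1+\|\nabla u\|_{L^\infty})y+g$, and so $(\log y)'\lesssim g\log y+g\log g$. By Gronwall's lemma, $\rho\in L^\infty_tW^{1,6}_x$. Then $\partial_t\rho\in L^\infty_tL^6_x$, and $\rho$ is H\"older continuous up to time $T$. Also $\nabla u\in L^\infty_tL^6_x\cap L^2_tL^\infty_x\subset L^8_{t,x}$.

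\textbf{Step 2: The temperature and the velocity.} By \eqref{kirch},
\[
\frac{c_v\rho}{\kappa(\theta)}\big(\partial_t\mathcal K+u\cdot\nabla\mathcal K\big)-\Delta\mathcal K=\Phi-\rho\theta d\in L^4\big((0,T)\times\TT^3\big).
\]
This equation is uniformly parabolic with bounded coefficients. By the Krylov--Safonov theorem (see \cite[Chapter VII]{Lieb}), $\mathcal K$ and $\theta$ are H\"older continuous up to time $T$. The leading coefficients of this equation and of \eqref{mom} are now uniformly continuous, so maximal $L^p$ regularity \cite{LSU} applies to both. It gives first $\mathcal K\in W^{2,1}_4$, and hence $\nabla p\in L^6_{t,x}$. Next it gives $u\in W^{2,1}_6$, so that $\nabla u$ is bounded. Finally it gives $\theta\in W^{2,1}_6$.

\textbf{Step 3: Higher derivatives.} We differentiate the equations in space and argue by induction on the order. At each stage the highest derivatives solve a linear transport equation and linear parabolic equations whose coefficients are already controlled. Maximal regularity and Gronwall's lemma bound them on $[0,T)$. Thus the solution is smooth up to time $T$, with $\rho(T)>0$ and $\theta(T)>0$. The local theory extends it beyond $T$.
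\end{proof}

\appendix
\section{Proof of the weighted Korn inequality}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:korn}]
Write $\nabla f=E+\Omega$, where $E=Df$ and $\Omega$ is antisymmetric. We have
\[
|E|^2-|\Omega|^2-(\tr E)^2=\dv\big((E+\Omega)f-(\tr E)f\big),\qquad\nabla|f|^N=N|f|^{N-2}(E-\Omega)f .
\]
Multiply the first identity by $|f|^N$ and integrate by parts. Since $f\cdot\Omega f=0$, we obtain, with $\hat f=f/|f|$ where $f\ne0$,
\[
\int|f|^N\big(|\Omega|^2+N|\Omega\hat f|^2\big)=\int|f|^N\Big(|E|^2-(\tr E)^2+N\big(|E\hat f|^2-(\tr E)\,\hat f\cdot E\hat f\big)\Big).
\]
The hypothesis on $B$ gives $B^2\le\frac12(\tr B)B$. Hence $|B|^2\le\frac12(\tr B)^2$ and $|B\hat f|^2\le(\tr B)\,\hat f\cdot B\hat f$. Since $|E+B|\le h$, the bracket on the right is at most
\[
-\tfrac12(\tr B)^2+C(N)\big(h\tr B+h^2\big)\le-\tfrac14(\tr B)^2+C(N)h^2 .
\]
Therefore $\int|f|^N\big(|\Omega|^2+(\tr B)^2\big)\le C(N)\int|f|^Nh^2$. As $|E|\le\tr B+h$, the lemma follows.
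\end{proof}

\end{document}
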